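\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\sss}{\mathrm{ss}}

\begin{document}

\title[Nonsingular actions of semisimple L\'evy groups]
{A semisimple L\'evy group with an invariant metric cannot act
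nonsingularly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Glasner, Tsirelson and Weiss proved that a Borel action of a L\'evy
group which preserves a probability measure is trivial, and asked
about actions which preserve only a measure class. We show that if the
group has a bi-invariant metric and its approximating compact subgroups
are connected and semisimple, then these actions are trivial too. No
rate of concentration is required. In fact, for any Polish group with
such a metric and such subgroups, L\'evy or not, the existence of a
nontrivial nonsingular action is equivalent to the existence of a
nontrivial probability preserving one. Examples show that none of the
three hypotheses (invariant metric, connectedness, semisimplicity) can
be omitted.
\end{abstract}

\maketitle

\section*{Introduction}

Three related topics are treated here.

\begin{description}
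\item[Quasi-invariant measures]
The main theorem of Glasner, Tsirelson and Weiss \cite{GTW} says that an
invariant probability measure for a Borel action of a L\'evy group sits
on the fixed points. Their Question 1.2 asks what happens for a
quasi-invariant measure. We settle this for L\'evy groups with a
bi-invariant metric whose compact subgroups are connected: the whole
commutator subgroup acts trivially, while an abelian quotient may act
nontrivially.

\item[Rates of concentration]
The known criterion for triviality of nonsingular actions \cite{AP}
rests on a quantitative strengthening of the L\'evy property. We use no
such strengthening. Our hypothesis is weaker than the L\'evy property,
and it is necessary as well as sufficient.

\item[Commutators]
Concentration shows directly only that certain small \emph{random}
elements move most points very little. In a semisimple group a small
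\emph{prescribed} element can be written as a short product of such
random elements. This replaces invariance of the measure.
\end{description}

We now fix the terminology.

\begin{defn}
Let a Polish group $G$ act in a Borel way on a standard Borel space $X$
with a probability measure $\mu$. The action is \emph{spatial} if
$g\mu=\mu$ for all $g\in G$, and \emph{nonsingular} if $g\mu$ is
equivalent to $\mu$ for all $g\in G$. A subgroup \emph{acts trivially}
if almost every point is fixed by all its elements.
\end{defn}

Actions with a $\sigma$-finite invariant or quasi-invariant measure
become nonsingular on passing to an equivalent probability measure.

A \emph{L\'evy sequence} in $G$ is an increasing sequence of compact
subgroups $K_n$, with dense union, whose Haar probability measures $m_n$
concentrate. This means that for a compatible right-invariant metric the
$m_n$-variances of the $1$-Lipschitz functions $K_n\to[0,1]$ tend to $0$
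uniformly. A \emph{L\'evy group} is a Polish group with a L\'evy
sequence \cite{GM}. By an \emph{invariant metric} we mean a compatible
bi-invariant one. For a compact group $K$ with identity component $K^0$
we put $K^{\sss}=[K^0,K^0]$, a closed connected subgroup. A compact
connected group is \emph{semisimple} if $K=K^{\sss}$.

\begin{thm}[{\cite[Theorem 1.1]{GTW}}]\label{gtw}
A L\'evy group acts trivially in each of its spatial actions.
\end{thm}

The class of groups in this theorem was enlarged by Pestov \cite{P},
Schneider and Solecki \cite{SS}, and H\"oll and Schneider \cite{HS}.
Avraham-Re'em and Roy \cite{AR} and Hoareau and Le Ma\^itre \cite{HL}
extended it to continuous actions on Polish spaces preserving a locally
finite measure. The work closest to ours is that of Avraham-Re'em and
Peterzil \cite{AP}. They show that all nonsingular actions are trivial
for groups with a property called Wasserstein stability, and for groups
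topologically generated by continuous images of these. They derive this
property when the $K_n$ have chains of subgroups whose successive
quotients have radii with bounded sum and with maximum tending to $0$.
This reaches most of the standard L\'evy groups. The chain criterion
cannot reach groups without small subgroups, such as the
Hilbert--Schmidt unitary group listed in \cite[\S1]{GTW}; see Remark
\ref{nss}.

We shall use the following theorem, as do \cite{GTW} and its successors.

\begin{thm}[Becker and Kechris {\cite[Theorem 2.6.6]{BK}}]\label{bk}
A standard Borel $G$-space is isomorphic to an invariant Borel subset of
a compact metrizable space on which $G$ acts continuously.
\end{thm}

Our result is that in a L\'evy group with an invariant metric the
subgroups $K_n^{\sss}$ act trivially in every nonsingular action
(Theorem \ref{levy}). More generally, without the L\'evy property, they
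act trivially in all nonsingular actions if and only if they do so in
all spatial actions (Theorem \ref{main}).

Section 1 states these theorems, reduces them to two propositions, and
gives examples. Section 2 contains a criterion for a sequence of circles
to act trivially in the limit. It is applied to simple factors of
bounded rank in Section 3 and to those of large rank in Section 4. In
Section 5 we construct L\'evy groups with nontrivial nonsingular
actions, which show that each hypothesis is needed. Appendix A proves an
elementary lemma on products of conjugates.

\section{The semisimple part acts trivially}

In Sections 1--4, $G$ is a Polish group with an invariant metric $d$,
and $|g|=d(g,e)$. We fix compact subgroups $K_1\subset K_2\subset\cdots$
with dense union and Haar probability measures $m_n$.

\begin{thm}\label{levy}
If $(K_n)$ is a L\'evy sequence, then every $K_n^{\sss}$ acts trivially
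in every nonsingular action of $G$. In particular, if the $K_n$ are
connected, then the closure of $[G,G]$ acts trivially. If they are also
semisimple, every nonsingular action of $G$ is trivial.
\end{thm}

By Theorem \ref{gtw}, this is a consequence of the next statement.

\begin{thm}\label{main}
Let $H$ be a compact connected semisimple subgroup of some $K_m$. The
following are equivalent.

\textup{(a)} $H$ acts trivially in every spatial action of $G$.

\textup{(b)} For every $h\in H$,
\[
\lim_{n\to\infty}\ \sup_F\int_{K_n}|F(hk)-F(k)|\,dm_n(k)=0,
\]
where $F$ ranges over the $1$-Lipschitz functions $K_n\to[0,1]$.

\textup{(c)} $H$ acts trivially in every nonsingular action of $G$.

These conditions hold whenever the least rank of a simple factor of
$K_n^{\sss}$ tends to infinity.
\end{thm}

The new implication is (b)$\Rightarrow$(c). The $L^2$ form of (b) is
used in \cite{CSUY} as a criterion for extreme amenability.

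Call a function $p\ge0$ on a group a \emph{length} if $p(e)=0$ and
\[
p(g^{-1})=p(g),\qquad p(gh)\le p(g)+p(h),\qquad p(hgh^{-1})=p(g).
\]
The pullback of a length by a homomorphism is a length. The following
lemma is proved in Appendix A. We write $Z(H)$ for the center of $H$.

\begin{lem}\label{gen}
Fix $\Lambda\ge1$ and a finite list of compact connected simple Lie
groups, each with a bi-invariant Riemannian metric. There is a constant
$C$ with the following property. Let $p$ be a length on a product
$\prod_{a\in A}H_a$, and let $B\subset A$ be a finite set such that
$H_a$ is on the list for $a\in B$. Suppose that $y_a=e$ for $a\notin B$
and
\[
\dist(y_a,e)\le\Lambda\dist(x_a,Z(H_a))\qquad(a\in B).
\]
Then $p(y)\le C\,p(x)$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{main}]
Obviously (c) implies (a).

Suppose that (b) fails, so that for some $h$ and $\ep>0$ and infinitely
many $n$ there is $F_n$ making the integral at least $\ep$. Let $Y$ be
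the compact metrizable space of $1$-Lipschitz functions $G\to[0,1]$ with
pointwise convergence. The action $(gF)(x)=F(xg)$ on $Y$ is continuous.
Extend $F_n$ to an element of $Y$, and let $\nu_n$ be the law of $kF_n$
for $k$ distributed by $m_n$. A weak limit point $\nu$ is invariant
under $\bigcup K_n$, hence under $G$. It satisfies
$\int|F(h)-F(e)|\,d\nu(F)\ge\ep$. Thus (a) fails.

Now assume (b), and consider a nonsingular action on $(X,\mu)$. By
Theorem \ref{bk} we may take $X$ compact metrizable and the action
continuous. Let $\Lcal$ be the set of Borel functions $f:X\to\C$ with
\[
|f|\le1,\qquad |f(gx)-f(x)|\le|g|\quad(g\in G,\ x\in X).
\]
Since $d$ is bi-invariant, $f\circ k\in\Lcal$ for $f\in\Lcal$ and
$k\in G$. Put
\[
N(g)=\sup_{f\in\Lcal,\ k\in G}\int|f(gkx)-f(kx)|\,d\mu(x).
\]
Replacing $k$ by a translate, and $f$ by a translate when conjugating,
shows that $N$ is a length on $G$. Also $N(g)\le|g|$.

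If $f:X\to[0,1]$ is continuous and $L\ge1$, the function
$f_L(x)=\inf_g\bigl(f(gx)+L|g|\bigr)$ is upper semicontinuous and
$f_L/L\in\Lcal$. Moreover $f_L\to f$ uniformly as $L\to\infty$. So
countably many members of $\Lcal$ separate points, and $N(g)=0$ implies
$gx=x$ almost everywhere. Stabilizers are closed and $H$ is separable.
Hence it is enough to show that $N$ vanishes on a set that generates $H$
topologically.

The root subgroups of the simple factors of $H$ form such a set. We
therefore fix a continuous homomorphism $\sigma:SU(2)\to H$ and prove
$N\circ\sigma=0$. Identify $SU(2)$ with the unit quaternions, and put
\[
\omega(t)=\max_{0\le s\le t}|\sigma(e^{\qi s})|,
\qquad\text{so that }\omega(t)\to0\text{ as }t\to0.
\]

Let $n\ge m$. By the structure theory of compact groups
\cite[Theorems 9.2 and 9.19]{HM}, $K_n^{\sss}$ is the quotient, by a
central subgroup, of a countable product $\prod_{a\in A}H_a$ of simply
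connected compact simple Lie groups. Its quotient by its center is
$\prod_aH_a/Z(H_a)$. Since $SU(2)$ is simply connected and perfect,
$\sigma$ lifts to a homomorphism $(\sigma_a)_{a\in A}$ into the product.
We use the same letter for an element of the product and its image in
$G$.

Choose a finite set $A_n\subset A$ such that the product over
$A\setminus A_n$ maps into the ball of radius $1/n$. For an integer $R$,
let $A'$ and $A''$ be the sets of $a\in A_n$ for which $\sigma_a$ is
nontrivial and $H_a$ has rank at most $R$, respectively greater than
$R$. Put
\[
\sigma'_{n,R}=(\sigma_a)_{a\in A'},\qquad
\sigma''_{n,R}=(\sigma_a)_{a\in A''}.
\]
For $u\in SU(2)$ we have
\begin{equation}\label{split}
N(\sigma(u))\le N(\sigma'_{n,R}(u))+N(\sigma''_{n,R}(u))+1/n.
\end{equation}
By Proposition \ref{small} below, the first term on the right tends to
$0$ as $n\to\infty$ with $R$ fixed. By Proposition \ref{large}, the
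second tends to $0$ as $R\to\infty$, uniformly in $n$. Hence
$N(\sigma(u))=0$, which proves (c).

Condition (b) is used only in Proposition \ref{small}. If the least rank
tends to infinity, then for each $R$ the set $A'$ is empty for large
$n$, and (c) follows without (b).
\end{proof}

\begin{cor}\label{tower}
Let $K_1\subset K_2\subset\cdots$ be compact connected simple Lie groups
of unbounded rank. Give their union any bi-invariant metric that is
continuous on each $K_n$. Then every nonsingular action of the
completion is trivial.
\end{cor}

This applies to the closures of $\bigcup SU(n)$ and $\bigcup SO(n)$ in
any Schatten norm and in the operator norm. Among these is the
Hilbert--Schmidt unitary group. So is the trace class special unitary
group, which is not L\'evy \cite{CSUY}. It also applies to the norm
closure of $\bigcup SU(2^n)$ in the CAR algebra. The full unitary and
orthogonal groups contain dense continuous images of such groups. We
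thus recover the result of \cite{AP} that they have only trivial
nonsingular actions.

\begin{cor}\label{same}
If the $K_n$ are connected and semisimple, then $G$ has a nontrivial
nonsingular action if and only if it has a nontrivial spatial action.
\end{cor}

For example, let $K$ be compact, connected, semisimple and metrizable,
and let $\phi$ be any submeasure on a countable Boolean algebra. The
corollary applies to the completion $L_0(\phi,K)$ of the $K$-valued step
functions under convergence in $\phi$. When $\phi$ is diffuse and
non-elliptic, this group has only trivial spatial actions \cite{SS,HS},
hence only trivial nonsingular ones.

\begin{remark}\label{nss}
A group satisfying the chain criterion of \cite{AP} has no nontrivial
continuous homomorphism to a group without small subgroups. Indeed, if
one term of a fine chain has trivial image, then the next term has small
image, hence trivial image. So the Banach--Lie groups above are outside
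the scope of that criterion. On the other hand, \cite{AP} covers groups
approximated by finite or abelian subgroups, for which Theorem
\ref{levy} says nothing.
\end{remark}

\section{When does a circle act trivially?}

We retain $X$, $\mu$, $\Lcal$ and $N$. The Koopman representation of $G$
on $L^2(\mu)$ is a Borel homomorphism of Polish groups, so it is
continuous \cite[Theorem 9.10]{Ke}. Consequently
\[
\tau(r)=\sup\{|\mu(g^{-1}E)-\mu(E)|:\ |g|\le r,\ E\text{ Borel}\}
\to0\quad(r\to0).
\]
This continuity is also the starting point of \cite{AP}. Since $d$ is
bi-invariant, the same bound $\tau$ holds for every translate $k\mu$.

\begin{defn}
A sequence of random elements $b_n$ of $G$ is \emph{balanced} if
\[
\sup_{f\in\Lcal,\ x\in X}\E\,|f(b_nx)-f(b_n^{-1}x)|\to0.
\]
\end{defn}

\begin{lem}\label{circle}
Let $\chi_n:\R/2\pi\Z\to G$ be an equicontinuous sequence of
homomorphisms, and let $s$ be a positive integer. Suppose that for every
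$\delta>0$ there are $\varphi\in(0,\delta)$ and balanced sequences
$(b_{n,1}),\dots,(b_{n,s})$ with
\[
|b_{n,l}|\le\delta,\qquad
\chi_n(\varphi)=b_{n,s}^2\cdots b_{n,1}^2
\]
almost surely. Then $\sup_tN(\chi_n(t))\to0$.
\end{lem}

\begin{proof}
Take any $f_n\in\Lcal$ and any translates $\mu_n=k_n\mu$. Fix $\delta$,
and suppress $n$ in $b_{n,l}$. Put
\[
w_l=b_lb_{l-1}^2\cdots b_1^2,\qquad
\Delta_l(y)=|f_n(b_ly)-f_n(b_l^{-1}y)|.
\]
Telescoping gives
$|f_n(\chi_n(\varphi)x)-f_n(x)|\le\sum_l\Delta_l(w_lx)$. Since
$|w_l|\le2s\delta$, for each value of the random elements and each
$\ep>0$,
\[
\mu_n\{|f_n\circ\chi_n(\varphi)-f_n|>s\ep\}
\le\sum_l\mu_n\{\Delta_l>\ep\}+s\tau(2s\delta).
\]
The left side is not random, and the expectation of the sum tends to
$0$. Therefore
\begin{equation}\label{most}
\limsup_n\mu_n\{|f_n\circ\chi_n(\varphi)-f_n|>\ep\}\le s\tau(2s\delta)
\qquad\text{for every }\ep>0.
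\end{equation}

Now consider the Fourier coefficients
\[
f_{n,j}(x)=\frac1{2\pi}\int_0^{2\pi}f_n(\chi_n(t)x)e^{-ijt}\,dt.
\]
They belong to $\Lcal$, and
$f_{n,j}\circ\chi_n(\varphi)=e^{ij\varphi}f_{n,j}$. If $j\ne0$ and
$\delta<2\pi/|j|$, then $e^{ij\varphi}\ne1$. So \eqref{most}, applied to
$(f_{n,j})_n$, gives
$\limsup_n\mu_n\{|f_{n,j}|>\ep\}\le s\tau(2s\delta)$ for every $\ep>0$.
Letting $\delta\to0$, we get $\int|f_{n,j}|\,d\mu_n\to0$ for each
$j\ne0$.

The functions $t\mapsto f_n(\chi_n(t)x)$ are equicontinuous, so their
Fej\'er means converge uniformly in $n$, $x$ and $t$. It follows that
\[
\sup_t\int|f_n\circ\chi_n(t)-f_n|\,d\mu_n\to0.
\]
As $f_n$ and $k_n$ were arbitrary, the lemma is proved.
\end{proof}

The required factorizations come from a familiar fact: composing
rotations about horizontal axes produces a rotation about the vertical
axis. Let $P=\{\exp(\alpha\qj+\beta\qk):\alpha,\beta\in\R\}$.
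Conjugation by $\qi$ inverts each element of $P$.

\begin{lem}\label{three}
There are smooth curves $v_1,v_2,v_3$ in $SU(2)$, defined near $y=0$ and
with values in $P$, such that $v_r(0)=1$, $v_r(-y)=v_r(y)^{-1}$, and
\[
v_3(y)^2v_2(y)^2v_1(y)^2=e^{\qi y^2}.
\]
\end{lem}

\begin{proof}
The map $(p,\varphi)\mapsto e^{-2p}e^{\qi\varphi}$, with
$p\in\R\qj+\R\qk$ and $\varphi\in\R$, is a diffeomorphism near $0$. So
for small $\theta$,
\[
e^{\qj\theta}e^{\qk\theta}=e^{-2p(\theta)}e^{\qi\varphi(\theta)}
\]
with $p$ and $\varphi$ smooth. Conjugation by $\qi$ shows that $p$ is
odd. The component of the left side in $\R+\R\qi$ is
$\cos^2\theta+\qi\sin^2\theta$, whence $\tan\varphi=\tan^2\theta$. Thus
$\varphi=y^2$ for an odd smooth function $y$ of $\theta$ with
$y'(0)=1$. Take $v_1=e^{\qk\theta/2}$, $v_2=e^{\qj\theta/2}$ and
$v_3=e^{p(\theta)}$, as functions of $y$.
\end{proof}

\section{Factors of bounded rank}

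\begin{prop}\label{small}
Assume condition \textup{(b)} of Theorem \ref{main} and fix $R$. Then
$\sup_uN(\sigma'_{n,R}(u))\to0$ as $n\to\infty$.
\end{prop}

\begin{proof}
There are finitely many simply connected compact simple Lie groups of
rank at most $R$. Give each the metric defined by minus the Killing
form, and let $D$ be their largest dimension. Below, $c$ and $C$ are
positive constants depending only on $R$.

Let $a\in A'$. The weights of $\sigma_a$ on the Lie algebra $\hh_a$ are
integers of absolute value less than $D$, and one of them is $2$. Hence
$\sigma_a$ is $C$-Lipschitz. Also $\Ad\sigma_a(e^{\qi t})$ has the
eigenvalue $e^{2it}$, so
\[
\dist(\sigma_a(e^{\qi t}),Z(H_a))\ge ct\qquad(0\le t\le\pi/2).
\]
By Lemma \ref{gen}, if all $u_a\in SU(2)$ are within angle $t\le\pi/2$
of $1$, then
\begin{equation}\label{eq1}
\bigl|(\sigma_a(u_a))_{a\in A'}\bigr|\le C\omega(t).
\end{equation}
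In particular the circles $\chi_n(t)=\sigma'_{n,R}(e^{\qi t})$ are
equicontinuous.

For every $a\in A$ with $H_a$ of rank at most $R$, choose an orthonormal
basis of $\hh_a$ and pad it with zeros to a list
$Y_{a,1},\dots,Y_{a,D}$. An element $k\in K_n$ acts by conjugation on
$\prod_aH_a/Z(H_a)$ and permutes its simple factors. If it carries the
factor $a'$ to the factor $a$, let $Y_{a,l}(k)\in\hh_a$ be the image of
$Y_{a',l}$. For $a\in A'$, let $J_a$ be the unit vector in the direction
of $d\sigma_a(\qj)$, and put
\[
z_{a,l}(k)=\langle Y_{a,l}(k),J_a\rangle .
\]
Isomorphisms preserve the Killing form, and $\Ad\sigma_a(\qi)$ sends
$J_a$ to $-J_a$. Hence, with $h=\sigma(\qi)\in H$,
\[
\sum_{l=1}^Dz_{a,l}(k)^2=1,\qquad z_{a,l}(hk)=-z_{a,l}(k).
\]

For small $y>0$, $l\le D$ and $r\le3$, define
\[
b_{l,r}(k)=\bigl(\sigma_a(v_r(y\,z_{a,l}(k)))\bigr)_{a\in A'}.
\]
By Lemma \ref{three},
\[
\prod_{l=1}^Db_{l,3}(k)^2\,b_{l,2}(k)^2\,b_{l,1}(k)^2=\chi_n(y^2),
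\qquad b_{l,r}(hk)=b_{l,r}(k)^{-1}.
\]
By \eqref{eq1}, $|b_{l,r}(k)|\le C\omega(Cy)$. It remains to see that
these elements are balanced when $k$ is distributed by $m_n$.

Choose $\ep_0>0$, depending only on $R$, such that the exponential map
from the closed $\ep_0$-ball of $\hh_a$ to $H_a/Z(H_a)$ is bi-Lipschitz
onto its image. Let $g_l\in K_n^{\sss}$ have coordinates
$\exp(\ep_0Y_{a,l})$ in all factors of rank at most $R$, and $e$ in the
others. For $k,k'\in K_n$ put
\[
w=(kg_lk^{-1})(k'g_lk'^{-1})^{-1},\qquad\text{so that }|w|\le2d(k,k').
\]
For $a\in A'$, the coordinate $w_a$ of any lift of $w$ satisfies
\[
\dist(w_a,Z(H_a))\ge c\,\|Y_{a,l}(k)-Y_{a,l}(k')\|
\ge c\,|z_{a,l}(k)-z_{a,l}(k')|.
\]
The corresponding coordinate of $b_{l,r}(k)b_{l,r}(k')^{-1}$ is within
$C|z_{a,l}(k)-z_{a,l}(k')|$ of $e$. Lemma \ref{gen} now shows that
$b_{l,r}:K_n\to G$ is $C$-Lipschitz.

For $f\in\Lcal$ and $x\in X$, the function $F(k)=f(b_{l,r}(k)x)$ is
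therefore $C$-Lipschitz and bounded by $1$, and
$F(hk)=f(b_{l,r}(k)^{-1}x)$. Condition (b), applied to the rescaled real
and imaginary parts of $F$, shows that $b_{l,r}$ is balanced. Lemma
\ref{circle}, with $s=3D$, gives $\sup_tN(\chi_n(t))\to0$. Finally,
every $u\in SU(2)$ is conjugate to some $e^{\qi t}$.
\end{proof}

\section{Factors of large rank}

Here the concentration comes from the large factors themselves, and no
assumption on $(K_n)$ is needed.

\begin{prop}\label{large}
We have $\sup_{n\ge m}\sup_uN(\sigma''_{n,R}(u))\to0$ as $R\to\infty$.
\end{prop}

We first compare a homomorphism $\sigma_a$ with a standard one. For
$R\ge16$ a factor $H_a$ with $a\in A''$ has type $A_{r-1}$, $B_r$, $C_r$
or $D_r$ with $r>R$. Use the standard coordinates $\R^r$ on a Cartan
subalgebra, with coordinate sum zero in type $A$. The vectors $e_k-e_l$
are roots, and outside type $A$ so are $\pm(e_k+e_l)$. Each of these is
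its own coroot. The roots $e_k-e_l$ give a homomorphism $SU(r)\to H_a$.
Write $E$ for the exponential map of the maximal torus, normalized so
that the root subgroup of such a root $\beta$ sends $e^{\qi t}$ to
$E(t\beta)$.

A \emph{matching} is a family of these roots with pairwise disjoint
pairs of indices. Any two matchings of the same size $q<r/2$ are
conjugate under the Weyl group; in type $D$ an unused index corrects the
parity of the sign changes. After a conjugation we may assume that
$\sigma_a(e^{\qi t})=E(t\lambda)$ with $0\ne\lambda\in\R^r$.

\begin{lem}\label{match}
There is an integer $q$ with $1\le q\le r/4$ such that:

\textup{(i)} some matching of size $q$ consists of roots $\beta$ with
$\langle\beta,\lambda\rangle\in\{1,2,3,4\}$;

\textup{(ii)} $\lambda$ is a sum of ten vectors, each in the span of a
matching of size $q$.
\end{lem}

\begin{proof}
Restrict the defining representation of $H_a$ to $SU(2)$. Its weights
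are the $\lambda_k$ in type $A$. In the other types they are the
$\pm\lambda_k$, and possibly $0$. They split into strings
$-j,-j+2,\dots,j$. Let $s$ be the number of nonzero $\lambda_k$. We
first find a matching as in (i) of some size $p\ge s/4$.

In type $A$, a string of length $\ell\ge2$ contains
$\lfloor\ell/2\rfloor\ge\ell/3$ disjoint pairs with difference $2$, and
we are done.

In the other types, the nonzero $|\lambda_k|$ split into strings
$1,3,\dots$ or $2,4,\dots$. Within strings of length at least $2$, pair
consecutive terms as before. Strings of length $1$ have the value $1$ or
$2$. Pair these with each other, leaving at most one over, and use the
sums. With suitable signs each pair gives a root as in (i). This yields
$p\ge(s-1)/3$, hence $p\ge s/4$ if $s\ge2$. If $s=1$, pair the nonzero
coordinate with a zero one.

Put $q=\min(p,\lfloor r/4\rfloor)$. Then (i) holds, and $s\le5q$. In
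type $A$ the weights are symmetric, so $\lambda$ lies in the span of a
matching of size $s/2$, which we cut into three parts. In the other
types, cut the support of $\lambda$ into five sets of size at most $q$.
Give the indices $k$ of one such set distinct partners $k'$ outside it,
and write $e_k=\frac12(e_k-e_{k'})+\frac12(e_k+e_{k'})$. Each set then
requires two matchings. Smaller matchings can be enlarged to size $q$,
and zero summands are allowed.
\end{proof}

\begin{proof}[Proof of Proposition \ref{large}]
Take any sequence of pairs $(n,R)$ with $R\to\infty$. We suppress its
index, and limits are taken along it. Below, $C$ denotes absolute
constants. The numbers $r$ and $q$ depend on $a\in A''$.

Embed $SU(2)^q$ in $SU(r)$ as diagonal blocks. Taking the product over
$a\in A''$ gives a homomorphism $\iota:SU(2)^I\to G$ for a finite set
$I$.

Let $w_a\in H_a$ represent the product of the reflections in the roots
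of Lemma \ref{match}(i). These roots are orthogonal, so
\[
E(t\lambda)\,w_aE(t\lambda)^{-1}w_a^{-1}
=E\Bigl(t\sum_\beta\langle\beta,\lambda\rangle\beta\Bigr).
\]
Hence the commutator of $\sigma(e^{\qi t})$ with $(w_a)_{a\in A''}$ is
conjugate to $\iota((e^{\qi c_jt})_{j\in I})$, where each
$c_j\in\{1,2,3,4\}$. This commutator has length at most $2\omega(t)$.
By Lemma \ref{gen} for $SU(2)$,
\begin{equation}\label{eq2}
|\iota(u)|\le C\omega(t)\quad
\text{if all $u_j$ are within angle $t\le\pi/8$ of $1$.}
\end{equation}
By Lemma \ref{match}(ii), every value of $\sigma''_{n,R}$ is a product
of ten conjugates of values of $\iota$. Applying Lemma \ref{gen} to the
length $N\circ\iota$, we get
\begin{equation}\label{eq3}
\sup_uN(\sigma''_{n,R}(u))\le C\,N(\iota(\qi,\dots,\qi)).
\end{equation}

In each factor write $\R^r=U_1\oplus U_2\oplus U_3\oplus U_4$, where
$U_1,U_2,U_3$ have dimension $q$; then $U_4\ne0$. Let $SU(2)$ act on
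$U_1\oplus U_2\oplus U_3=\R^3\otimes\R^q$ through $SO(3)$, with $U_3$
corresponding to the axis $\qi$, and let it act trivially on $U_4$.
Composing with $SO(r)\subset SU(r)\to H_a$ in every factor gives
$\rho:SU(2)\to G$.

A comparison of eigenvalues in $SU(r)$ shows that
$\chi(t)=\rho(e^{\qi t})$ is conjugate to
$\iota(e^{2\qi t},\dots,e^{2\qi t})$. By \eqref{eq2}, the homomorphisms
$\rho$ are equicontinuous. By \eqref{eq3}, it suffices to show that
$N(\chi(\pi/4))\to0$.

Let $c$ be Haar distributed on
\[
M=\prod_{a\in A''}SO(U_3\oplus U_4).
\]
It commutes with $\chi(t)$. For small $y>0$ put
$b_l(c)=c\,\rho(v_l(y))\,c^{-1}$, $l=1,2,3$. Then
\[
b_3^2b_2^2b_1^2=\chi(y^2),
\]
and $|b_l|$ is uniformly small with $y$. By Lemma \ref{circle}, we need
only show that each $b=b_l$ is balanced.

In each factor choose an element of $SO(U_3\oplus U_4)$ that equals $-1$
on $U_3$, correcting the determinant on $U_4$. Together these form
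$c_0\in M$. Conjugation by $c_0$ acts on $\rho(SU(2))$ as conjugation by
$\rho(\qi)$ does. Hence $b(cc_0)=b(c)^{-1}$.

Give $M$ the product of the Hilbert--Schmidt Riemannian metrics, and
suppose that $\dist(c,c')\le\eta\le1/8$. In each factor,
$b(c)b(c')^{-1}$ comes from a matrix $z\in SO(r)$ with
\[
\|z-1\|_{\mathrm{op}}\le2\eta,\qquad\operatorname{rank}(z-1)\le4q.
\]
Such a matrix rotates at most $2q$ mutually orthogonal planes, by angles
at most $\pi\eta$. So it is a product of two matrices, each conjugate in
$SU(r)$ to an element of $SU(2)^q$ with angles at most $\pi\eta$. By
\eqref{eq2},
\[
d(b(c),b(c'))\le C\omega(\pi\eta).
\]

Thus the bounded functions $F(c)=f(b(c)x)$, for $f\in\Lcal$ and
$x\in X$, have a common modulus of continuity along our sequence. For
each $\ep>0$, their real and imaginary parts are within $\ep$ of
$\Lambda$-Lipschitz functions, with $\Lambda$ depending only on $\ep$
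and $\omega$.

We finish with the curvature argument of Gromov and Milman \cite{GM}.
The Ricci curvature of $SO(\ell)$ is $(\ell-2)/4$, and here
$\ell=r-2q>R/2$. So $M$ has Ricci curvature at least $(R-4)/8$. By
Lichnerowicz's eigenvalue bound, a $\Lambda$-Lipschitz function on $M$
has variance at most $8\Lambda^2/(R-4)$. Therefore
$\E|F(c)-F(cc_0)|\to0$ uniformly in $f$ and $x$, and $b$ is balanced.
\end{proof}

\section{The hypotheses cannot be omitted}

Theorem \ref{gtw} does not extend to nonsingular actions of all L\'evy
groups. One construction shows that each restriction in Theorem
\ref{levy} is needed.

\begin{thm}\label{example}
For every compact metrizable group $K$ there is a Polish group $G$ with
a L\'evy sequence $(K_n)_{n\ge0}$ of finite powers of $K$, and a
nonsingular action of $G$ in which $K_0\cong K$ acts freely. If $K$ is
abelian or finite, $G$ can be chosen to have an invariant metric.
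\end{thm}

\begin{proof}
Give $K$ an invariant metric bounded by $1$. Let $L=L_0([0,1],K)$, with
the integrated metric. Let $L_n\cong K^{2^n}$ be the subgroup of dyadic
step functions of order $n$, and put $\Gamma=\bigcup L_n$.

There is a $\Gamma$-quasi-invariant probability measure $\theta$ on $L$.
If $K$ is finite, take a measure carried by $\Gamma$ and charging each
of its points. Otherwise take the law of the almost surely convergent
product $u_0u_1u_2\cdots$. Here the $u_n$ are independent,
$\E|u_n|\le2^{-n}$, and the law of $u_n$ is equivalent to Haar measure
on $L_n$. The law of $u_0\cdots u_n$ is then equivalent to that Haar
measure too, which gives quasi-invariance under $L_n$.

Let $(\Omega,\kappa)$ be the Cantor set $\{0,1\}^{\mathbb N}$ with the
fair coin measure. Put $X=\Omega\times L$ and $\mu=\kappa\times\theta$.
The Polish group $C(\Omega,L)$ acts continuously on $X$ by
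$g(t,x)=(t,g(t)x)$. Its subgroup $\Delta$ of locally constant maps into
$\Gamma$ acts nonsingularly; let $\pi$ be the Koopman representation.
Define $G$ as the closure of
\[
\{(g,\pi(g)):g\in\Delta\}\subset C(\Omega,L)\times U(L^2(\mu)),
\]
acting on $X$ through the first coordinate.

If $(g_j,\pi(g_j))\to(g,T)$, then $g_j\mu$ tends weakly to $g\mu$ and in
norm to $|T1|^2\mu$. So $g\mu\ll\mu$ for all elements of $G$, and the
action is nonsingular.

Let $K_n\subset\Delta$ consist of the maps into $L_{2n}$ that depend
only on the first $n$ coordinates. It is a finite power of $K$. It is
compact in $G$, because its own Koopman representation is continuous.
The union of the $K_n$ is $\Delta$, and $K_0$ acts freely.

On $\Delta$ consider the length
\[
\|g\|=\max_t|g(t)|+\kappa\{t:g(t)\ne e\}.
\]
For $\xi\in L^2(\mu)$, the norm of $\pi(g)\xi-\xi$ is at most twice that
of the restriction of $\xi$ to $\{g\ne e\}\times L$. So $\|g\|\to0$
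implies $g\to e$ in $G$. Fix a compatible right-invariant metric on $G$.
By infimal convolution, each $1$-Lipschitz function $K_n\to[0,1]$ is
within $\ep$ of a Borel function that is $C_\ep$-Lipschitz for
$\|\cdot\|$, with $C_\ep$ independent of $n$. It therefore suffices to
bound the variance of a Borel function $F$ on $K_n$ that is
$1$-Lipschitz for $\|\cdot\|$.

Put $m=2^n$, so that $K_n=(L_{2n})^m$ and $L_{2n}=K^{m^2}$. We use the
Efron--Stein inequality \cite[Theorem 3.1]{BLM}: the variance of a
function of independent variables is at most the sum of its expected
variances in the separate variables. As a function of one of its $m$
variables, $F$ is within $1/m$ of a $1$-Lipschitz function on $L_{2n}$.
By Efron--Stein the latter has variance at most $1/m^2$. So $F$ has
variance at most $4/m^2$ in each variable, and a second application
gives $\operatorname{Var}F\le4/m$. Thus $(K_n)$ is a L\'evy sequence.

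If $K$ is abelian, so is $G$. If $K$ is finite, identify $L^2(\mu)$ with
$L^2(\kappa)\otimes\ell^2(\Gamma)$ and take $\xi=1\otimes\delta_e$. Then
$\|\pi(g)\xi-\xi\|^2=2\kappa\{g\ne e\}$. Hence $\|\cdot\|$ defines the
topology that $G$ induces on $\Delta$, and it extends to an invariant
metric on $G$.
\end{proof}

\begin{remark}
Taking $K$ to be the circle shows that in Theorem \ref{levy} the
commutator subgroup cannot be replaced by $G$. Taking the alternating
group on five letters gives a topologically perfect L\'evy group with an
invariant metric and a nontrivial nonsingular action, so connectedness
is needed. Taking $K=SU(2)$ shows that the invariant metric is needed.
\end{remark}

We have not characterized all the L\'evy groups whose nonsingular
actions are trivial. Nor do we know whether the approximating subgroups
can be removed from Theorem \ref{main}.

\begin{question}
Let $G$ be a Polish group with an invariant metric, all of whose spatial
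actions are trivial. Must every compact connected semisimple subgroup
act trivially in every nonsingular action of $G$?
\end{question}

\appendix
\section{}

Lemma \ref{gen} is a bounded generation statement of a familiar kind;
much finer results of this type appear in \cite{NS}. Here is a direct
proof.

\begin{proof}[Proof of Lemma \ref{gen}]
Fix a group $H$ on the list. Call an element of the form
$(uxu^{-1})(vx^{-1}v^{-1})$ an \emph{$x$-pair}; note that $e$ is one. We
show that if $\dist(y,e)\le\Lambda\dist(x,Z(H))$, then $y$ is a product
of a bounded number of $x$-pairs. The lemma follows by doing this in all
coordinates in $B$ at once, with $u=v=e$ in the other coordinates, since
an $x$-pair has length at most $2p(x)$.

Multiplying $x$ by a central element does not change the $x$-pairs. So
assume that $x=\exp(sX)$ with $\|X\|=1$ and $s=\dist(x,Z(H))$. The set
of all such $(s,X)$ is compact. Let $\ell=\dim H$. For
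$u_1,\dots,u_\ell\in H$ define
\[
\Phi_{s,X}(Y_1,\dots,Y_\ell)
=\prod_{j=1}^\ell u_j\,e^{Y_j}xe^{-Y_j}x^{-1}\,u_j^{-1},
\qquad Y_j\in\hh .
\]
This is a product of $\ell$ $x$-pairs, and it equals $e$ when $s=0$ or
$Y=0$. Hence $s^{-1}\log\Phi_{s,X}(Y)$ extends smoothly to $s=0$, for
$Y$ near $0$. Its differential at $Y=0$ is
\[
(Y_j)\mapsto\sum_j\Ad(u_j)\,T_{s,X}Y_j,
\]
where $T_{s,X}=s^{-1}(1-\Ad x)$ for $s>0$ and
$T_{0,X}=-\operatorname{ad}X$.

In both cases $T_{s,X}\ne0$. The adjoint representation is irreducible,
so for a given $(s,X)$ we can choose the $u_j$ to make the differential
surjective. By the inverse function theorem with parameters, there is
$\delta>0$ such that for all $(s',X')$ near $(s,X)$ the image of
$\Phi_{s',X'}$ contains the closed ball of radius $\delta s'$ about $e$.
By compactness, one $\delta$ works for all $(s,X)$, with $u_j$ depending
on $(s,X)$. Finally, an element $y$ with $\dist(y,e)\le\Lambda s$ is the
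$\lceil\Lambda/\delta\rceil$-th power of an element of the ball of
radius $\delta s$.
\end{proof}

\end{document}
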